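# Computability of finite simplicial complexes in Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some compact sets have a topology that forces every semicomputable copy to be computable. Miller discovered this for spheres in $\mathbb R^N$. Amir and Hoyrup later characterized the finite simplicial complexes with this property when copies are taken in the Hilbert cube. We study the problem in $\mathbb R^N$ itself. We solve it for tame copies in every dimension and codimension, and for arbitrary copies in codimension at least three. The answer is read in the complement of the set: the only obstruction is a meridian that locally bounds an unknotted disk.

This answer differs from the one in the Hilbert cube. For complexes of dimension at most $n$, the two problems are equivalent exactly when $N\le 3$ or $N\ge 2n+1$. In particular, there is a $2$-dimensional complex with eight vertices that embeds in $\mathbb R^4$, whose semicomputable copies in $\mathbb R^4$ are all computable, and which has a semicomputable non-computable copy in $\mathbb R^5$. The tame problem is decidable for $N\le4$ and undecidable for every $N\ge5$.

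## 1 Introduction

A compact subset of $\mathbb R^N$ is *semicomputable* if a program can list the pixels that miss it. It is *computable* if a program can draw it at any resolution. Sets defined by equations or by iteration usually come with a program of the first kind, and one would like to know when their shape alone provides one of the second kind.

A compact space has **computable type** if all its semicomputable copies in the Hilbert cube are computable. The main known results are as follows.

- Semicomputable spheres in $\mathbb R^N$ are computable [Mi02].
- Closed manifolds have computable type [IS18], and so do finite graphs without endpoints [Il20].
- A finite simplicial complex has computable type if and only if all its self-maps close to the identity are surjective. Equivalently, each of its local cones has the *surjection property* [AH22].
- This condition can be expressed by homotopy classes of maps to spheres, and it is decidable [AH24].

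The Hilbert cube accounts for all computable metric spaces at once [AH23]. However, the sets one wants to draw lie in a given $\mathbb R^N$. The counter-examples of [AH22] are obtained by approximating non-surjective maps by embeddings, which is always possible in the Hilbert cube and may be impossible in $\mathbb R^N$. They therefore do not settle the Euclidean problem, even for the dunce hat in $\mathbb R^3$.

There are two Euclidean problems, according to whether one deforms the whole space, as in [BH15], or only the set.

**Definition.** A complex $X\subseteq\mathbb R^N$ has **ambient computable type** if, for every homeomorphism $h$ of $\mathbb R^N$, the set $h(X)$ is computable as soon as it is semicomputable. The sets $h(X)$ are called **tame** copies.

A complex has **computable type in $\mathbb R^N$** if all its semicomputable copies in $\mathbb R^N$, tame or not, are computable.

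**The results.** Near each of its points, $X$ is a cone inside a small ball. A *meridian* is a small sphere that lies on the boundary of this ball and goes around a maximal simplex of $X$. It is *compressible* if it bounds an unknotted disk in the ball that avoids $X$. Our main result is Theorem 3.1.

**Theorem.** *For a finite simplicial complex $X\subseteq \mathbb R^N$, the following are equivalent:*

1. *$X$ has ambient computable type,*
2. *no sufficiently small homeomorphism of $\mathbb R^N$ moves $X$ off one of its transverse disks,*
3. *no meridian of $X$ is compressible.*

In codimension at least three, wild copies add nothing (Theorem 5.1).

**Theorem.** *A finite complex of dimension at most $N-3$ has computable type in $\mathbb R^N$ if and only if none of its piecewise linear copies in $\mathbb R^N$ has a compressible meridian.*

If $N\le4$, or if all maximal simplices have the same dimension, a meridian is compressible exactly when it is null-homotopic in the local complement (Theorem 4.1). In codimension two, computability is thus governed by knot groups. It follows that ambient computable type is decidable if and only if $N\le4$ (Theorem 4.2).

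Finally, we find the exact range in which the characterization of [AH22] remains valid in Euclidean space (Theorem 5.3).

**Theorem.** *Computable type and computable type in $\mathbb R^N$ are equivalent for all complexes of dimension at most $n$ that embed in $\mathbb R^N$ if and only if $N\le3$ or $N\ge2n+1$.*

The separating examples are computable for a new reason. Miller's argument uses the homology groups of the complement, and ours uses cup products in the complement. One case is left without a characterization: wild copies of codimension at most two when $N\ge 4$.

Section 2 contains the definitions. Section 3 presents the main theorem, Section 4 explains how to apply it, and Section 5 deals with arbitrary copies. Section 6 lists open questions. The longer proofs are outlined in the text and given in full in the appendix.

## 2 Preliminaries

### 2.1 Computability of sets

A *rational ball* is an open ball with rational center and radius. A compact set $Y\subseteq\mathbb R^N$ is **semicomputable** if its complement is the union of a computably enumerable (c.e.) set of rational balls. It is **computable** if, in addition, the set of rational balls meeting $Y$ is c.e.

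If $Y$ is semicomputable, then the inclusion $K\cap Y\subseteq\beta$ is semidecidable, for compact rational polyhedra $K$ and rational balls $\beta$. To prove that $Y$ is computable, we may give the algorithm finitely many rational data depending on $Y$. Isolated points of semicomputable sets are computable, so we assume throughout that complexes have no isolated vertices.

### 2.2 Topology

We write PL for piecewise linear and use the basic PL topology of [RS72]. A complex $X\subseteq\mathbb R^N$ is a finite simplicial complex with straight simplices and rational vertices. It is **pure** if its maximal simplices all have the same dimension. We write $\mathring\sigma$ for the relative interior of a simplex $\sigma$, and $*$ for the join.

A small move of the vertices makes a PL embedding or homeomorphism rational, keeping its support in a given rational polytope. We do this silently whenever only open conditions are imposed.

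**Local cones.** For the barycenter $v$ of each simplex of $X$, fix a small rational convex polytope $B$ with $v$ in its interior. Write $\lambda B$ for its image under the homothety of center $v$ and ratio $\lambda$. We require that $2B$ meets only simplices containing $v$, so that $X\cap 2B$ is a cone with tip $v$. The **link** is $L=X\cap\partial B$. The set $2B\setminus X$ deformation retracts to $\partial B\setminus L$.

**Meridians.** Let $\sigma$ be a maximal simplex containing $v$, of dimension $k$ and codimension $c=N-k$. Taking $B$ generic, we can fix a rational point $b\in\mathring\sigma$ in the interior of a facet of $B$. There is an open convex set $O$ such that
$$O\cap X\cap B=\mathring\sigma\cap B.$$
Indeed, for every other simplex there is an affine function that is non-positive on it and positive on $\mathring\sigma$. Take for $O$ the set where all these functions are positive.

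In the interior of the facet, fix a rational $c$-simplex $\Delta\subseteq O$ with barycenter $b$, whose direction is complementary to that of $\sigma$. The sphere $m=\partial\Delta$ is the **meridian** of $\sigma$ at $v$. It is empty if $c=0$.

**Definition 2.1.** The meridian $m$ is **inessential** if its inclusion in $\partial B\setminus L$ extends continuously over $\Delta$, and **essential** otherwise.

It is **compressible** if it bounds a PL disk $E\subseteq B\setminus X$ that is unknotted, meaning that $(B,E)$ is PL homeomorphic to $(B,v*m)$.

A homeomorphism of $(\partial B,m)$ extends conically to $(B,v*m)$. Hence $m$ is compressible if and only if some PL homeomorphism $u$ supported in $B$ satisfies $u(X)\cap(v*m)=\emptyset$. A compressible meridian is inessential.

**Transverse disks.** All points of an open simplex have homothetic local cones. By compactness, we can add to our list finitely many rational homothetic copies of the data above, centered at other points, so that the interiors of the polytopes $\frac12B$ cover $X$. These copies have the same properties as the originals.

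The **transverse disks** are the disks $x*m$, where $(B,\sigma,m)$ is in the list and $x\in\sigma\cap\frac12B$. By convexity of $O$,
$$(x*m)\cap X=\{x\}.$$
Every point of $X$ lies on a transverse disk.

## 3 The $\epsilon$-intersection property and ambient computable type

**Definition 3.1.** A complex $X\subseteq\mathbb R^N$ has the **$\epsilon$-intersection property** if $u(X)$ meets every transverse disk, for every homeomorphism $u$ of $\mathbb R^N$ with $\|u-\mathrm{id}\|<\epsilon$.

For instance, a polygon in the plane has this property for small $\epsilon$. A segment does not, because a small move takes it off the transverse arc at an endpoint.

**Theorem 3.1 (Main theorem).** *For a complex $X\subseteq\mathbb R^N$, the following are equivalent:*

1. *$X$ has ambient computable type,*
2. *$X$ has the $\epsilon$-intersection property for some $\epsilon>0$,*
3. *no meridian of $X$ is compressible.*

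In particular, conditions 2 and 3 do not depend on the choices made in Section 2.2. We outline the proof here. The details are in Appendix A.

### 3.1 The global and local conditions are equivalent

A homeomorphism moving $X$ off $v*m$ can be scaled down towards $v$, so it can be made arbitrarily small. Conversely, a small homeomorphism moving a transverse disk off $X$ can be cut off near $\partial B$ and approximated by a PL one. This approximation is not available in dimension four, where we use Dehn's lemma instead.

### 3.2 Incompressibility implies ambient computable type

Let $Y=h(X)$. To certify that a ball $\beta$ meets $Y$, we look for a PL approximation $g$ of $h$ and a transverse disk $E$ such that $g(E)\cap Y\subseteq\beta$. This inclusion is semidecidable, and the intersection property ensures that $g(E)\cap Y$ is not empty.

### 3.3 Ambient computable type implies incompressibility

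Suppose that $m$ is compressible. A tiny move takes $X$ off the disk $v*m$. We then inflate a thin neighborhood of this disk in the directions of $\sigma$. This opens a hole of fixed size in $\sigma$, while the new copy stays as close to $X$ as we wish. The hole can therefore be opened at any stage of an enumeration of the complement. As in [AH22], we do this at infinitely many scales to defeat all programs.

## 4 Techniques for meridians

### 4.1 A homotopical criterion

**Theorem 4.1.** *Assume that $N\le4$ or that $X$ is pure. Then every inessential meridian is compressible. Hence $X$ has ambient computable type if and only if all its meridians are essential.*

The proof, in Appendix B, replaces a singular disk by an embedded one.

**Corollary 4.1.** *Let $X\subseteq\mathbb R^N$. If $N\le3$, or if $X$ is pure of codimension other than $2$, then $X$ has ambient computable type if and only if it has computable type.*

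*Proof.* Computable type implies ambient computable type. Conversely, assume that all meridians are essential. Then no link is a single point. There is no $N$-simplex either, because some $N$-simplex would have a free facet, at which the empty meridian is inessential.

If $N\le3$, the links are graphs. The two sides of an edge of $L$ lie in different components of $\partial B\setminus L$, so this edge is on a cycle. By the criterion of [AH22] for cones of graphs, $X$ has computable type. That criterion also covers the case $\dim X=1$.

Now let $X$ be pure, with $k\ge2$ and $c\neq2$. The space $\partial B\setminus L$ is $(c-2)$-connected by general position. So each meridian is non-zero in $\tilde H_{c-1}(\partial B\setminus L;\mathbb Z)$, by the Hurewicz theorem if $c\geq 3$ and by definition if $c=1$.

The Alexander dual of this class is the pull-back of a generator under the map $L\to\mathbb S^{k-1}$ that collapses the complement of a small cell around $b$. None of these maps is therefore null-homotopic. By [AH24], this implies that the local cones have the surjection property. ∎

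### 4.2 Handcuffs and the dunce hat

The *handcuff graph* consists of two circles joined by a segment. It is the link of a vertex of the dunce hat, and its cone does not have the surjection property [AH22]. The dunce hat has a PL copy in $\mathbb R^3$. By Corollary 4.1, **there is a tame dunce hat in $\mathbb R^3$ that is semicomputable and not computable.**

In $\mathbb R^4$, the position of the set matters.

**Example 4.1.** Embed the handcuff graph in $\mathbb S^3$ and let $X\subseteq\mathbb S^4$ be its suspension, viewed in $\mathbb R^4$. All meridians are non-zero in homology, except those of the segment at the two poles.

If the handcuffs are planar, these meridians are inessential, so $X$ does not have ambient computable type.

Now let the circles form a Hopf link, with complement $\mathbb T^2\times(0,1)$, and let the segment be $\{*\}\times(0,1)$. The complement of the graph has the homotopy type of a punctured torus. The meridian of the segment is the commutator of two free generators, so this $X$ has ambient computable type.

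### 4.3 Decidability

**Theorem 4.2.** *Ambient computable type of complexes in $\mathbb R^N$ is decidable if $N\le4$, and is $\Pi^0_1$-complete for each $N\ge5$.*

*Proof.* Let $N\le4$ and apply Theorem 4.1. If $c\le1$, essentiality is a question about connected components. If $k=1$ and $c\geq 1$, it means that $L\neq\{b\}$. What remains is the word problem for groups of compact submanifolds of $\mathbb S^3$. It is uniformly decidable, because these groups are finitely presented and residually finite [He87].

Let $N\ge5$. Compressibility is semidecidable, so the problem is $\Pi^0_1$. Fix a finitely presented group $G$ with $\Sigma^0_1$-complete word problem. From a word $r$ we construct a pure complex that has ambient computable type if and only if $r\ne1$ in $G$.

Attach an extra $2$-cell along $r$ to the presentation complex of $G$, and map the result into $\mathbb S^{N-1}$ in general position. At most finitely many pairs of points are identified. Triangulate the sphere finely, with the image as a full subcomplex, and choose a triangle $t$ inside the extra cell, away from the double points.

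Let $K$ be the union of the image minus $\mathring t$ and of the $1$-skeleton of the sphere. Identifying points and adding edges only create free factors. So $\pi_1(K)$ is the free product of $G$ with a free group, and $\partial t$ is conjugate to $r^{\pm1}$.

Let $L_0$ be the union of the dual cells of the simplices not in $K$. By fullness, each of these simplices has a triangular face not in $K$, so $L_0$ is pure of dimension $N-3$. Its complement deformation retracts to $K$, and the meridian of the dual cell $t^*$ is $\partial t$.

For each maximal simplex $\rho$ of $L_0$ not contained in $t^*$, choose a nearby point $p_\rho$ such that the thin simplex $p_\rho*\rho$ meets $L_0$ and the other thin simplices only inside $\rho$. Let
$$L=L_0\cup\bigcup_\rho p_\rho*\partial\rho.$$
Adding the solid simplices $p_\rho*\rho$ to $L_0$ does not change the homotopy type of the complement. Removing their interiors, which have codimension one, adds $1$-cells to the complement. So the meridian of $t^*$ is null-homotopic in $\mathbb S^{N-1}\setminus L$ if and only if $r=1$. Every other maximal simplex of $L$ lies in a sphere $\partial(p_\rho*\rho)$, so its meridian is non-zero in homology.

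Let $X\subsetneq\mathbb S^N$ be the suspension of $L$, viewed in $\mathbb R^N$. If $r=1$, some meridian at a pole is inessential. If $r\ne1$, no meridian is null-homotopic even in $\mathbb S^N\setminus X\simeq\mathbb S^{N-1}\setminus L$. Theorem 4.1 concludes. ∎

## 5 Arbitrary copies

### 5.1 Codimension at least three

**Theorem 5.1.** *A finite complex of dimension at most $N-3$ has computable type in $\mathbb R^N$ if and only if all its PL copies in $\mathbb R^N$ satisfy the conditions of Theorem 3.1.*

A wild copy $Y$ may have no transverse disks, so we need another certificate that $\beta$ meets $Y$. It is a small retraction of a neighborhood of $Y\setminus\beta$ onto a proper part of a PL copy. If $\beta$ missed $Y$, engulfing would turn this retraction into a violation of the intersection property. The proof is in Appendix C.

### 5.2 A complex whose computable type depends on the ambient dimension

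Let $N\ge4$, $p=\lfloor N/2\rfloor$ and $q=\lceil N/2\rceil$. Let $\sigma$ and $\tau$ be disjoint simplices of dimensions $p$ and $q$, with vertices $a\in\sigma$ and $b\in\tau$. Let $v,w$ be two new vertices, and let $J=\partial\sigma*\partial\tau$. Define
$$X_N=(w*J)^{(q)}\ \cup\ (v*\partial\sigma)\ \cup\ (v*\partial\tau)\ \cup\ vab,$$
where $(w*J)^{(q)}$ is the $q$-skeleton of $w*J$ and $vab$ is a triangle.

This is a $q$-dimensional subcomplex of the $N$-sphere $\{v,w\}*J$, so it embeds in $\mathbb R^N$. The complex $X_4$ has $8$ vertices and $40$ triangles.

**Theorem 5.2.** *The complex $X_N$ has computable type in $\mathbb R^N$, but does not have computable type.*

The link of $v$ consists of two spheres joined by a segment, so the surjection property fails. However, the rest of the complex forces the disks $v*\partial\sigma$ and $v*\partial\tau$ to cross at $v$ in every embedding in $\mathbb R^N$. A hole in the triangle $vab$ then creates a non-zero cup product in the complement, which an algorithm can detect. The proof is in Appendix D.

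The forcing is van Kampen's parity argument [vK33]. For $N=4$ it is a form of the intrinsic linking of $K_6$ [CG83]. Commutators of meridians were used to obstruct embeddings of $2$-complexes in [FKT94].

### 5.3 The range of validity of the surjection property

**Theorem 5.3.** *Let $n,N\ge1$. The following are equivalent:*

1. *every complex of dimension at most $n$ that embeds in $\mathbb R^N$ and has computable type in $\mathbb R^N$ has computable type,*
2. *$N\le3$ or $N\ge2n+1$.*

*Proof.* If $4\le N\le2n$, then $X_N$ contradicts 1.

Let $N\ge2n+1$, and let $Y$ be a semicomputable non-computable copy of $X$ in the Hilbert cube $Q$. For each $j$, consider the maps $g:Q\to\mathbb R^N$ that separate all pairs of points of $Y$ at distance at least $2^{-j}$. These sets of maps are uniformly effectively open, and they are dense by the Menger–Nöbeling theorem. The computable Baire category theorem gives a computable $g$ that is injective on $Y$. Then $g(Y)$ is semicomputable. It is not computable, because $g^{-1}:g(Y)\to Y$ is computable.

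Let $N\le3$. By Corollary 4.1, it is enough to show that a complex $X$ that embeds in $\mathbb R^N$ has a polyhedral copy there. The embedding of its $(N-1)$-skeleton can be approximated by one with polyhedral image. This is elementary for $N\le2$ and is due to Bing [Bi59] for $N=3$.

The boundary of each $N$-simplex $\rho$ becomes a polyhedral sphere, which bounds a polyhedral ball. If the approximation is close enough, every simplex of the skeleton not contained in $\partial\rho$ still has its barycenter outside this ball, hence its whole interior. Adding these balls gives the required copy. ∎

For $N\ge\max(2n+1,n+3)$, Theorems 5.1 and 5.3 thus give a new characterization of computable type itself, by meridians.

## 6 Open questions

**Question 1.** Which complexes of codimension at most two have computable type in $\mathbb R^N$, for $N\ge4$? In particular, for a complex that has a PL copy in $\mathbb R^N$, is it enough to inspect the tame copies?

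**Question 2.** By Theorem 5.1, computable type in $\mathbb R^N$ is a $\Pi^0_1$ property in codimension at least three. Is it decidable?

We have treated single complexes. It would also be useful to extend the results to pairs.

## Appendix A. Proof of Theorem 3.1

### A.1 Homeomorphisms of $\mathbb R^N$

**Fact A.1.** Let $B\subseteq\mathbb R^N$ be a convex polytope with non-empty interior.

a. [EK71] For every compact $K\subseteq\operatorname{int}B$ and every $\epsilon'>0$, there is $\epsilon>0$ with the following property. Every embedding $B\to\mathbb R^N$ that is $\epsilon$-close to the inclusion agrees on $K$ with a homeomorphism that is compactly supported in $\operatorname{int}B$ and $\epsilon'$-close to the identity.

b. [Co63, KS77] If $N\ge5$, every homeomorphism of $\mathbb R^N$ is a limit of PL homeomorphisms, uniformly on compact sets.

c. If $N\ge5$, every homeomorphism compactly supported in $\operatorname{int}B$ is a uniform limit of PL homeomorphisms supported in $B$. This is the theorem that concordance implies $\epsilon$-isotopy [KS77, Essay I], applied to the Alexander isotopy.

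We also use the first assertion of Theorem 4.1. Its proof in Appendix B does not depend on Theorem 3.1.

### A.2 Proof of $2\Leftrightarrow3$

Suppose that $m$ is compressible, and put the origin at $v$. Let $u$ be a PL homeomorphism supported in $B$ with $u(X)\cap(v*m)=\emptyset$. For $0<\lambda<1$, the homeomorphism $u_\lambda(x)=\lambda u(x/\lambda)$ is supported in $\lambda B$. Both $X\cap B$ and $v*m$ are cones, and they meet only at $v$. Therefore
$$u_\lambda(X)\cap(v*m)=\emptyset. \tag{1}$$
Letting $\lambda\to0$ proves $2\Rightarrow3$. The converse follows from the next lemma, applied to inverses of small homeomorphisms.

**Lemma A.1.** *If no meridian is compressible, there is $\epsilon>0$ with the following property. For every transverse disk $x*m\subseteq B$ and every embedding $u:B\to\mathbb R^N$ that is $\epsilon$-close to the inclusion, $u(x*m)$ meets $X$.*

*Proof.* There are finitely many triples $(B,\sigma,m)$, so we fix one. Suppose that $u(x*m)$ misses $X$.

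Let $N\le4$. For small $\epsilon$, the disk $u(x*m)$ lies in $2B\setminus X$, and $u|_m$ is homotopic there to the inclusion. So $m$ is inessential, hence compressible by Theorem 4.1, a contradiction.

Let $N\ge5$. A point of $x*m$ outside $\frac34B$ has the form $(1-t)x+ty$, with $y\in m$ and $t\ge\frac12$. As $x$ ranges over $\sigma\cap\frac12B$, the points of this form make up a compact set disjoint from $X$. Let $\epsilon'$ be smaller than its distance to $X$, and take $\epsilon$ from Fact A.1a with $K=\frac34B$.

We obtain a homeomorphism $u_1$, compactly supported in $\operatorname{int}B$, such that $u_1(x*m)$ misses $X$. By Fact A.1c, the same holds for a PL homeomorphism $u_2$ supported in $B$. The pair $(B,x*m)$ is a cone over $(\partial B,m)$, so it is unknotted. Thus $u_2(x*m)$ shows that $m$ is compressible, a contradiction. ∎

### A.3 Proof of $3\Rightarrow1$

Let $Y=h(X)$ be semicomputable. If a rational ball $\beta$ meets $Y$, it contains $h(x)$ for some rational $x\in X$. Hence there is a rational transverse disk $E=x*m$ such that
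$$h(E)\cap Y\subseteq\beta. \tag{2}$$

**Case $N\ge5$.** Let $\Pi$ be a rational cube containing all the polytopes $B$, and let $\epsilon$ be given by Lemma A.1. Fix a rational $\delta>0$ and a rational PL map $h_0$ that is $\delta$-close to $h$ on $\Pi$. We take $\delta$ so small that $h^{-1}g$ is $\epsilon$-close to the inclusion whenever $g$ is $\delta$-close to $h_0$ on $\Pi$.

We claim that $\beta$ meets $Y$ if and only if there are a rational PL embedding $g:\Pi\to\mathbb R^N$ with $\|g-h_0\|<\delta$, and a rational transverse disk $E$, such that $g(E)\cap Y\subseteq\beta$.

If $\beta$ meets $Y$, take $E$ as in (2) and take $g$ close to $h$ by Fact A.1b. Conversely, Lemma A.1 applied to $h^{-1}g$ shows that $g(E)\cap Y\ne\emptyset$, so $\beta$ meets $Y$. The condition is semidecidable, so $Y$ is computable.

**Case $N\le4$.** All meridians are essential by Theorem 4.1. We use a local, homotopical form of Miller's argument [Mi02]. For each $(B,m)$, fix a finite union $V$ of rational balls with $h(B)\subseteq V\subseteq h(2B)$. Fix also a rational PL map $\mu:m\to V\setminus Y$ that is homotopic to $h|_m$ in $V\setminus Y$.

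No $\mu$ extends to a map $\Delta\to V\setminus Y$. If $\beta$ meets $Y$, then by (2) some $\mu$ extends to a map $\Delta\to V\setminus(Y\setminus\beta)$. So $\beta$ meets $Y$ if and only if such an extension exists. This can be semidecided by searching for a rational PL extension. ∎

### A.4 Proof of $1\Rightarrow3$

Let $m$ be compressible, and put the origin at $v$.

**Lemma A.2.** *There is a compact rational polyhedron $D\subseteq B\setminus\{0\}$, whose interior meets $X$, with the following property. For every neighborhood $U$ of $X$, some PL homeomorphism $g$ supported in $B$ satisfies $g(X)\subseteq U\setminus D$.*

*Proof.* Choose rational linear coordinates $(y,z)\in\mathbb R^k\times\mathbb R^c$ in which $\sigma$ spans $\mathbb R^k\times\{0\}$ and $\Delta=\{b\}\times\Delta_0$. Let $\gamma(z)$ be the least $t\ge0$ such that $z\in t\Delta_0$. The PL homeomorphism
$$\Phi(y,z)=(y+\gamma(z)b,\ z)$$
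sends $\{0\}\times\Delta_0$ onto $v*m$.

Take small $k$-cubes $D_0\subseteq\operatorname{int}D_1$ centered at $b/4$, with $D_1\subseteq\mathring\sigma\cap\frac13B$. Let $P\subseteq\sigma$ be the convex hull of $0$ and $D_1$. Define
$$D=\Phi(D_0\times\tfrac14\Delta_0).$$

The set $\Phi(P\times\frac12\Delta_0)$ lies in $\frac56B$. It also lies in the closed convex cone $\Gamma$ generated by $D_1\cup\Delta$. The convex hull of $D_1\cup\Delta$ is contained in $O\cap B$, so $\Gamma$ meets the cone $\overline{X\setminus\sigma}\cap B$ at most in $0$. By homogeneity, there is a constant $M$ such that, for all $\lambda>0$,
$$\text{a point of }X\cap B\text{ within distance }\lambda\text{ of }\Gamma\text{ lies in }\sigma\text{ or has norm at most }M\lambda. \tag{3}$$
Here we use the maximum norm.

Let $\lambda$ be small. By (1), there is $0<\eta<\lambda$ such that $u_\lambda(X)$ misses $\Phi([-\eta,\eta]^k\times\Delta_0)$.

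Let $P_\lambda=P+[-\lambda,\lambda]^k$. Take a PL isotopy $\theta_t$ of $\mathbb R^k$, supported in this convex set, with $\theta_0=\mathrm{id}$ and $\theta_1([-\eta,\eta]^k)\supseteq D_0$. Let $t(z)\in[0,1]$ be a PL function equal to $1$ on $\frac14\Delta_0$ and to $0$ outside $\frac12\Delta_0$. Put
$$\theta(y,z)=(\theta_{t(z)}(y),z),\qquad g=\Phi\,\theta\,\Phi^{-1}u_\lambda.$$
For small $\lambda$, the map $g$ is supported in $B$. By the choice of $\eta$ and $\theta_1$, the set $g(X)$ misses $D$.

It remains to show that $g(X)$ is close to $X$. Let $x\in u_\lambda(X)\subseteq X\cup\lambda B$. If $\Phi\theta\Phi^{-1}$ fixes $x$, there is nothing to prove. Otherwise, $x$ lies in $\Phi(P_\lambda\times\frac12\Delta_0)$, hence within distance $\lambda$ of $\Gamma$. By (3), its coordinate $z$ is bounded by a constant times $\lambda$. The image of $x$ lies in $\Phi(P_\lambda\times\{z\})$, so its distance to $P\subseteq X$ is also bounded by a constant times $\lambda$. Thus $g(X)\subseteq U$ for small $\lambda$. ∎

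By scaling, the lemma also holds for $\lambda B$ and $\lambda D$, for every rational $0<\lambda\le1$. For a rational $U$, a suitable $g$ can be found by exhaustive search.

**Construction.** Let $(W_e)_{e\in\mathbb N}$ list the c.e. sets of rational balls. At stage $s$ we have a rational PL homeomorphism $h_s$, with $h_0=\mathrm{id}$, and a compact rational polyhedral neighborhood $U_s$ of $h_s(X)$. The indices $e$ in a finite initial segment of $\mathbb N$ have parameters $(\lambda_e,\beta_e)$. At stage $s+1$ there are two cases.

- Suppose that for some $e$, the ball $\beta_e$ has appeared in $W_e$ by stage $s$, and $e$ has not acted since it received its parameters. Then the least such $e$ *acts*. Find $g$ supported in $\lambda_eB$ such that
$$g(X)\subseteq h_s^{-1}(\operatorname{int}U_s)\setminus\lambda_eD.$$
Put $h_{s+1}=h_sg$, and cancel the parameters of all larger indices.
- Otherwise put $h_{s+1}=h_s$, and let $e$ be the least index without parameters. Choose $\lambda_e\le1$ so small that $h_s(\lambda_eB)$ has diameter less than $2^{-e}$, and that $\lambda_e<\lambda_i$ and $\lambda_eB\cap\lambda_iD=\emptyset$ for all $i<e$. Choose a rational ball $\beta_e\subseteq h_s(\lambda_eD)$ that meets $h_s(X)$.

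In both cases, choose a neighborhood $U_{s+1}\subseteq U_s$ of $h_{s+1}(X)$ that lies within distance $2^{-s}$ of this set. In the first case, also make it disjoint from $h_s(\lambda_eD)$.

**Verification.** By induction, each $e$ eventually receives permanent parameters and then acts at most once. From the moment it receives them, $h_s$ changes only inside $\lambda_eB$. The image of $\lambda_eB$ is then constant, of diameter less than $2^{-e}$. So $h_s$ and $h_s^{-1}$ converge uniformly, and $h=\lim h_s$ is a homeomorphism. The set $h(X)=\bigcap_sU_s$ is semicomputable.

Consider the permanent parameters of $e$. If $e$ acts with them, then $\beta_e$ belongs to $W_e$ and misses $h(X)$. If it does not, then $\beta_e\notin W_e$, and $h_s$ never changes again on $\lambda_eD$, so $\beta_e$ meets $h(X)$. In both cases $W_e$ is not the set of rational balls meeting $h(X)$. Hence $h(X)$ is not computable. ∎

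## Appendix B. Proof of Theorem 4.1

**Fact B.1.**

a. [Ze63] A proper PL ball pair of codimension at least $3$ is unknotted.

b. [Ir65] Let $M$ be a $(2c-N+1)$-connected PL $N$-manifold, with $c\le N-3$. A PL $(c-1)$-sphere in $\partial M$ that is null-homotopic in $M$ bounds a properly embedded PL disk.

c. [Pa57] A PL simple closed curve in the boundary of a $3$-manifold that is null-homotopic in the manifold bounds a properly embedded PL disk.

Let $m$ be inessential. If $c=0$, this says that $B\not\subseteq X$, and any interior point of $B$ outside $X$ is the required disk. Assume now that $c\ge1$.

**Case $k=1$.** The point $b$ is isolated in $L$. If $L$ had another point, $m$ would be non-zero in reduced homology. So $X\cap B$ is the segment $[v,b]$. The homeomorphism of $B$ that fixes $\partial B$, sends $v$ to the midpoint of this segment and is extended conically moves $X$ off $v*m$.

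**Case $k\ge3$.** By Fact B.1a, it is enough to find a properly embedded PL disk in $B\setminus X$ with boundary $m$. If $c\le2$, then $2c<N$ and general position gives one. Otherwise $N\ge6$, so $X$ is pure and $B\setminus X$ is $(c-2)$-connected. Since $2c-N+1=c-k+1\le c-2$, Fact B.1b applies.

**Case $k=2$.** It is enough to find a PL disk $\Delta'\subseteq\partial B\setminus L$ with boundary $m$ that is the image of $\Delta$ under a PL homeomorphism of $\partial B$. Indeed, with the origin at $v$, the disk
$$\{ty:\tfrac12\le t\le1,\ y\in m\}\cup\tfrac12\Delta'$$
misses $X$. It is unknotted, because the conical extension of the homeomorphism identifies it with the standard disk built in the same way from $\Delta$.

If $N=3$, take a PL arc joining the two points of $m$ in $\partial B\setminus L$. All PL arcs in $\mathbb S^2$ are equivalent.

If $N=4$, shrink $m$ inside $\Delta$, by an isotopy of $\partial B\setminus L$, onto the boundary of a regular neighborhood of $L$. Fact B.1c, applied to the exterior of this neighborhood, gives a disk. Undoing the isotopy gives $\Delta'$, and all PL $2$-disks in $\mathbb S^3$ are equivalent.

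If $N\ge5$, then $X$ is pure and $L$ is a graph. As $m$ is null-homologous, $b$ lies on no cycle of $L$. Take points $b^+,b^-\in L$ close to $b$, one on each side, and let $A$ be the ball $\Delta*\{b^+,b^-\}$. Outside the interior of $A$, the graph is a disjoint union of two parts, containing $b^+$ and $b^-$ respectively.

The closure of $\partial B\setminus A$ is a ball of dimension at least $4$. A standard equatorial disk with boundary $m$ cuts it into two halves. In dimension at least $4$, homotopic embeddings of a graph are ambient isotopic, by general position and isotopy extension. So an isotopy of this ball, fixed on its boundary, moves the two parts into their respective halves. Pulling back the equatorial disk gives $\Delta'$. ∎

## Appendix C. Proof of Theorem 5.1

We use three results on codimension three. A general reference is [DV09].

**Fact C.1.** Let $h:X\to\mathbb R^N$ be a topological embedding of a finite complex of dimension at most $N-3$.

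a. [Br72] The map $h$ is a uniform limit of PL embeddings.

b. [Ed75] For every $\epsilon>0$ there is $\delta>0$ with the following property. If $e,e'$ are PL embeddings $\delta$-close to $h$, then $e'=ue$ for a PL homeomorphism $u$ of $\mathbb R^N$ that is $\epsilon$-close to the identity.

**Fact C.2** (Radial engulfing [Bi68], in the form with nested open sets; see [Ch81, §3] and [DV09, Chapter 3]). For every $N$ there is an integer $C$ with the following property. Let $U\subseteq V_0\subseteq\dots\subseteq V_C$ be open subsets of $\mathbb R^N$, and let $\eta>0$. Assume that for each $i<C$, every map of a compact polyhedral pair $(K,K_0)\to(V_i,U)$ can be deformed into $U$, inside $V_{i+1}$, relative to $K_0$, with tracks of diameter less than $\eta$. Then every compact polyhedron in $V_0$ of dimension at most $N-3$ is sent into $U$ by a PL homeomorphism of $\mathbb R^N$ that is $C\eta$-close to the identity.

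If $X$ has computable type in $\mathbb R^N$, then each of its PL copies has ambient computable type. Conversely, assume that all PL copies satisfy the conditions of Theorem 3.1. Let $h:X\to\mathbb R^N$ be an embedding such that $Y=h(X)$ is semicomputable.

**Constants.** By Fact C.1, there are $\delta_0>0$ and a rational PL embedding $e_0$ such that every PL embedding $\delta_0$-close to $h$ is carried to $e_0$ by a PL homeomorphism of $\mathbb R^N$. We identify $X$ with $e_0(X)$.

By Lemma A.1 and Fact C.1b applied to the inclusion, there is $\delta>0$ such that
$$\text{the image of every PL embedding }\delta\text{-close to the inclusion meets every transverse disk.} \tag{4}$$
Choose a positive rational $\eta<\delta_0/2$ such that
$$\|h(x)-h(x')\|\le(C+4)\eta\ \Longrightarrow\ \|x-x'\|<\delta/2. \tag{5}$$
Fix a rational PL map $h_0$ with $\|h_0-h\|<\eta$.

**Certificates.** A *certificate* for a rational ball $\beta$ consists of the following rational data:

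- a PL embedding $e:X\to\mathbb R^N$ with $\|e-h_0\|<\eta$,
- a compact subpolyhedron $X'\subseteq X$ and a transverse disk $E$ disjoint from $X'$,
- interiors of compact polyhedra $V_0\subseteq\dots\subseteq V_C$, with $(Y\setminus\beta)\cup e(X')\subseteq V_0$,
- a PL retraction $\rho:\overline{V_C}\to e(X')$ that moves points by less than $\eta/2$, such that the segment $[y,\rho(y)]$ lies in $V_{i+1}$ for all $y\in\overline{V_i}$ and $i<C$.

The existence of a certificate is semidecidable. We show that it is equivalent to $\beta\cap Y\ne\emptyset$.

**If $\beta$ meets $Y$, it has a certificate.** Choose a rational point $x$ in the interior of a maximal simplex, with $h(x)\in\beta$, and a transverse disk $E$ through $x$. Let $X'$ be $X$ minus a small open simplex around $x$ whose image lies in $\beta$.

The set $h(X')$ contains $Y\setminus\beta$. It is an absolute neighborhood retract, so there is a retraction $r$ from a neighborhood onto it. Choose successively neighborhoods $V_C,\dots,V_0$ of $h(X')$ such that $r$ moves the points of $\overline{V_C}$ by less than $\eta/4$, and $[y,r(y)]\subseteq V_{i+1}$ for $y\in\overline{V_i}$.

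Take $e$ very close to $h$, by Fact C.1a. Then $e^{-1}:e(X')\to X'$ is close to the restriction of $h^{-1}r$. As $X'$ is a polyhedron, this map extends to a PL map $\rho_0:\overline{V_C}\to X'$ close to $h^{-1}r$. The retraction $\rho=e\rho_0$ is close to $r$ and completes the certificate.

**If $\beta$ misses $Y$, it has no certificate.** Suppose that it has one. Then $Y\subseteq V_0$, so there is a PL embedding $e'$, $\eta$-close to $h$, with image in $V_0$. Let $G$ be a PL homeomorphism such that $Ge$ is the inclusion of $X$. Let $U\subseteq V_0$ be a very thin open regular neighborhood of $e(X')$.

We check the hypothesis of Fact C.2. Given a map $(K,K_0)\to(V_i,U)$, first push the image of $K_0$ into $e(X')$ by a tiny homotopy supported in $U$. Then follow the segments $[y,\rho(y)]$. A neighborhood of $K_0$ stays in $U$ throughout, so we can damp the homotopy there to make it stationary on $K_0$.

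We obtain a PL homeomorphism $g$, $C\eta$-close to the identity, such that $ge'(X)\subseteq U$. For each $x\in X$, the point $ge'(x)$ is close to $e(x')$ for some $x'\in X'$. The error tends to $0$ with the thickness of $U$, and we may assume that it is less than $\eta$. Then
$$\|h(x)-h(x')\|\le\eta+C\eta+\eta+2\eta,$$
so $\|x-x'\|<\delta/2$ by (5).

As $G$ was fixed before $U$, we can make $Gge'(x)$ as close to $x'=Ge(x')$ as we wish, uniformly in $x$. The PL embedding $Gge'$ is then $\delta$-close to the inclusion, and its image misses $E$. This contradicts (4). ∎

## Appendix D. Proof of Theorem 5.2

The link of $v$ in $X_N$ is $\partial\sigma\cup ab\cup\partial\tau$. By [AH22], the cone over two compact polyhedra joined by a segment does not have the surjection property. So $X_N$ does not have computable type.

We now prove that it has computable type in $\mathbb R^N$. We view $\mathbb R^N$ computably as an open subset of a triangulated sphere $\mathbb S^N$. Homology and cohomology have coefficients in $\mathbb Z/2$.

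### D.1 A criterion using the cohomology ring

**Proposition D.1.** *Let $Y\subseteq\mathbb S^N$ be semicomputable, with $H^*(\mathbb S^N\setminus Y)$ finite. Assume that for no compact $Y'\subsetneq Y$ does the restriction map*
$$H^*(\mathbb S^N\setminus Y')\to H^*(\mathbb S^N\setminus Y)$$
*have a right inverse that is a homomorphism of graded rings. Then $Y$ is computable.*

*Proof.* Let $\Omega=\mathbb S^N\setminus Y$ and $R=H^*(\Omega)$. Over a field, the cohomology of an open set is the inverse limit of the cohomologies of its compact rational subpolyhedra. As $R$ is finite, we can fix such a polyhedron $K_0\subseteq\Omega$ for which the restriction $j:R\to H^*(K_0)$ is injective.

Call a compact rational polyhedron $K\supseteq K_0$ *obstructed* if $j$ does not lift to a homomorphism of graded rings $R\to H^*(K)$. This is decidable, because the rings are finite. We claim that $\beta$ meets $Y$ if and only if $\Omega\cup\beta$ contains an obstructed polyhedron, which is a semidecidable condition.

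No polyhedron in $\Omega$ is obstructed, since restriction provides a lift. Conversely, suppose that no polyhedron in $\Omega\cup\beta$ is obstructed. Along an exhaustion of this set, the lifts form an inverse system of non-empty finite sets. By König's lemma, $j$ lifts to a homomorphism $s:R\to H^*(\Omega\cup\beta)$. As $j$ is injective, $s$ is a right inverse of the restriction to $\Omega$. The hypothesis gives $Y\setminus\beta=Y$. ∎

### D.2 Every embedding has a crossing

Fix a topological embedding $h:X_N\to\mathbb R^N$. The spheres
$$S=\{v,w\}*\partial\sigma,\qquad T=\{v,w\}*\partial\tau$$
are subcomplexes of $X_N$ of dimensions $p$ and $q$, and $S\cap T=\{v,w\}$.

**Lemma D.1.** *The mod $2$ intersection number of $h(S)$ and $h(T)$ at $h(v)$ is $1$.*

*Proof.* We define a complex $Z$ on the $N+3$ vertices of $\sigma\cup\tau\cup\{w\}$.

- If $N$ is even, $Z$ consists of all sets of at most $q+1$ vertices.
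- If $N$ is odd, $Z$ consists of all sets of at most $q$ vertices, together with one set from each complementary pair of sets of $q+1$ vertices. We always choose a set that does not contain $\sigma$. In particular, we choose $\tau$.

In both cases $Z\subseteq(w*J)^{(q)}\cup\sigma\cup\tau$, and $\sigma,\tau$ are maximal simplices of $Z$. Moreover,
$$\text{of two complementary sets of vertices, exactly one is a simplex of }Z. \tag{6}$$

For a generic PL map $f:Z\to\mathbb R^N$, let $\nu(f)\in\mathbb Z/2$ be the total number of points in the sets $f(\rho)\cap f(\rho')$, where $\{\rho,\rho'\}$ ranges over the unordered pairs of disjoint simplices whose dimensions add up to $N$.

We recall van Kampen's argument that $\nu(f)$ does not depend on $f$. During a generic homotopy, the parities of the terms change only when two disjoint simplices $\rho,\rho'$ whose dimensions add up to $N-1$ cross each other. Such a pair omits two vertices $i,j$. The terms that change correspond to those of the sets
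$$\rho\cup\{i\},\quad\rho'\cup\{j\},\quad\rho\cup\{j\},\quad\rho'\cup\{i\}$$
that are simplices of $Z$. By (6) there are exactly two of them, so $\nu$ is unchanged.

Let $\pi:Z\to X_N$ identify $\sigma$ with $v*\partial\sigma$ and $\tau$ with $v*\partial\tau$, and be the inclusion elsewhere. The only disjoint simplices whose images under $h\pi$ meet are $\sigma$ and $\tau$. So for a close generic approximation $f$ of $h\pi$, the number $\nu(f)$ is the intersection number at $h(v)$.

This intersection number is therefore the same for all embeddings $h$. It equals $1$ for the inclusion in $\{v,w\}*J$, where the two disks cross transversally. ∎

### D.3 The cup product

For a non-empty subpolyhedron $K\subseteq X_N$, let $\Omega_K=\mathbb S^N\setminus h(K)$. Alexander duality gives isomorphisms
$$\tilde H^i(\Omega_K)\cong\tilde H_{N-1-i}(K),$$
natural with respect to inclusions. In particular, $H^*(\Omega_{X_N})$ is finite. Let $\alpha\in H^{q-1}(\Omega_S)$ and $\alpha'\in H^{p-1}(\Omega_T)$ be dual to the fundamental classes of $S$ and $T$.

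**Lemma D.2.** *The product $\alpha\smile\alpha'\in H^{N-2}(\Omega_{S\cup T})$ is dual to the loop $\ell=va+aw+wb+bv$.*

*Proof.* As $p,q\ge2$, the group $H_1(S\cup T)$ is $\mathbb Z/2$, generated by $\ell$. So we only need to show that the product is non-zero.

Extend cocycles representing $\alpha$ and $\alpha'$ to cochains $A$ and $A'$ on $\mathbb S^N$. Then $\delta A$ and $\delta A'$ represent the Poincaré duals of $h(S)$ and $h(T)$, in $H^q(\mathbb S^N,\Omega_S)$ and $H^p(\mathbb S^N,\Omega_T)$ respectively.

The cochain $A\smile\delta A'$ vanishes on $\Omega_T$ and equals $\delta(A\smile A')$ on $\Omega_S$. It therefore represents the Mayer–Vietoris coboundary of $\alpha\smile\alpha'$ in $H^{N-1}(\Omega_S\cup\Omega_T)$. The image of this class in
$$H^N(\mathbb S^N,\Omega_S\cup\Omega_T)\cong H_0(\{v,w\})$$
is represented by $\delta A\smile\delta A'$. This is the intersection product of $h(S)$ and $h(T)$, which is non-zero by Lemma D.1. Hence $\alpha\smile\alpha'\ne0$. ∎

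We can now check the hypothesis of Proposition D.1 for $Y=h(X_N)$. A right inverse for $Y'$ gives one for every compact set between $Y'$ and $Y$. So we may assume that $Y'=h(K)$, where $K$ is $X_N$ minus a small open simplex inside a maximal simplex $\rho$.

Suppose that $\rho\ne vab$. Then $\rho$ is a top simplex of a sphere contained in $X_N$, namely $S$, $T$, or the boundary of a $(q+1)$-simplex of $w*J$. The class of this sphere does not come from $K$. By duality, the restriction map is not even surjective.

Suppose that $\rho=vab$, and let $s$ be a right inverse that is a homomorphism of graded rings. The complex $X_N$ is obtained from $K$ by attaching a $2$-cell, so $H_i(K)\to H_i(X_N)$ is injective for $i\ge2$. By duality, the restriction map is injective in degrees $q-1$ and $p-1$. Hence
$$s(\alpha|_{\Omega_{X_N}})=\alpha|_{\Omega_K},\qquad s(\alpha'|_{\Omega_{X_N}})=\alpha'|_{\Omega_K}.$$

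In $X_N$, the loop $\ell$ bounds $vab+wab$. By Lemma D.2, the product $\alpha\smile\alpha'$ vanishes on $\Omega_{X_N}$. Applying $s$, it vanishes on $\Omega_K$, so $\ell$ bounds in $K$.

However, $K$ deformation retracts to $X_N$ minus the open triangle $vab$. On that complex, the cochain equal to $1$ exactly on the edges from $v$ to the vertices of $\sigma$ is a cocycle, and it takes the value $1$ on $\ell$. This is a contradiction.

By Proposition D.1, every semicomputable copy of $X_N$ in $\mathbb R^N$ is computable. ∎
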